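# A dimension-free Galois property of torsion fields of abelian varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Checcoli and Dill proved that, for an abelian variety $A$ over a number field $k$, the Galois subextensions of $k(A_{\rm tors})/k$ of exponent $e$ lie in $M^{\rm ab}$ for some number field $M=M(A,k,e)$. We prove that one explicitly described field $M$ works for the compositum of the torsion fields of all abelian varieties, of all dimensions, with good reduction outside a given finite set. For semistable abelian varieties of dimension $g$, with arbitrary bad primes, we bound $[M:k]$ in terms of $k$, $g$ and $e$ only. The main tool is a theorem on finite linear groups in characteristic $p$ whose constants do not depend on the dimension.

## 1. Introduction

For a Galois extension $\Omega/k$, let $\Omega[e]$ be its largest Galois subextension whose group has exponent dividing $e$. To treat exponent at most $e$, replace $e$ by $e!$.

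### Previous results

Checcoli and Dill [CD, Theorem 1] proved that if $A$ is an abelian variety over a number field $k$, then
$$k(A_{\rm tors})[e]\subseteq M^{\rm ab}$$
for a finite extension $M/k$ depending on $A$, $k$ and $e$.

The strongest generalisation I know is due to Gajda and Petersen [GP, Theorem 1.1, Corollary 1.5, §3], building on [Pe]. They allow finitely generated base fields and the étale cohomology of a smooth projective variety. They deduce the inclusion from a finite generation theorem.

Both papers treat one variety at a time. Both discard a set of primes that depends on the variety, in particular through the dimension of the representation. The fields $M$ are not uniform. For example, the Jacobians of $y^2=x^{3^n}+1$ all have good reduction outside $\{2,3\}$. The field constructed in [CD] contains the field of definition of the endomorphisms, and so contains $\mathbb Q(\zeta_{3^n})$.

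### New results

Let $k$ be a number field, $S$ a finite set of rational primes, and $e,w\ge1$ integers. For abelian varieties we take $w=1$. Put
$$B=\max(e,10^6),\qquad \Sigma=S\cup\{p: p\mid \operatorname{disc}k\}\cup\{p:p\le 6Bw+1\}.$$
Let $k_\Sigma$ be the maximal extension of $k$ unramified at all finite places not above $\Sigma$, and put
$$M_0=k_\Sigma[e].$$
This is a number field (Lemma 7).

**Theorem 1.** *Let $\Omega_S$ be the compositum of the fields $k(A_{\rm tors})$, where $A$ runs over all abelian varieties over $k$, of all dimensions, with good reduction outside $S$. Then $\Omega_S[e]\subseteq M_0^{\rm ab}$.*

This contains [CD, Theorem 1], and shows that the field $M$ there can be chosen to depend on $A$ only through its set of bad primes. The next result lets the bad primes vary.

**Theorem 2.**

*(a) Let $\Omega$ be generated over $k$ by the torsion points of order prime to $e$ of all abelian varieties over $k$ that are semistable outside $S$. Then $\Omega[e]\subseteq M_0^{\rm ab}$.*

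*(b) There is a constant $c(g,e)$ with the following property. If $A/k$ has dimension $g$ and is semistable outside $S$, then $k(A_{\rm tors})[e]\subseteq M^{\rm ab}$ for some $M$ with $[M:k]\le c(g,e)[M_0:k]$.*

Section 6 shows that the dependence on $S$ in Theorem 1, the words "prime to $e$" in (a), and the dependence on $g$ in (b) cannot be removed. The same uniformity as in Theorem 1 holds in two further settings considered in [GP].

**Theorem 3.**

*(a) Let $\Omega/k$ be cut out by all the representations $H^i(X_{\bar k},\mathbb Q_p)$, where $p$ is any prime, $i\le w$, and $X/k$ is any smooth proper variety with good reduction outside $S$. Then $\Omega[e]\subseteq M_0^{\rm ab}$.*

*(b) Let $R$ be a finitely generated domain of characteristic $0$, with fraction field $K$. Let $\Omega$ be the compositum of the fields $K(A_{\rm tors})$ over all abelian schemes $A/R$. Then $\Omega[e]\subseteq M^{\rm ab}$ for a finite extension $M/K$.*

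### Method

The use of tame inertia weights to control mod $p$ Galois images goes back to Serre [Se]; see also [Wi] and [Pe]. Those arguments need $p$ to be large compared with the dimension.

We use a consequence of bounded weights that does not involve the dimension. After lifting to $\mathbb C$, the eigenvalues of a suitable generator of tame inertia lie in a short arc of the unit circle. By a classical lemma of Frobenius, such elements commute in a group of order prime to $p$. Theorem 4 is a substitute for that lemma in groups of order divisible by $p$. Its proof uses the classification of finite simple groups.

## 2. Narrow elements

In §§2–4, $p$ is any prime, $B\ge10^6$ is an integer, $\varepsilon=1/(6B)$, and $\pi$ is a set of primes that are all at most $B$. We write $g_\pi$ for the $\pi$-part of an element $g$ of a finite or profinite group.

Let $\mathbb F=\overline{\mathbb F}_p$, and fix an injective homomorphism $\iota:\mathbb F^\times\to\mathbb R/\mathbb Z$. Write $|x|$ for the distance from $x\in\mathbb R/\mathbb Z$ to $0$. Let $V$ be a finite-dimensional $\mathbb F$-vector space. The *width* of $g\in{\rm GL}(V)$ is
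$${\rm wd}(g)=\max\{|\iota(\lambda/\mu)| : \lambda,\mu\text{ eigenvalues of }g\}.$$
The ratios $\lambda/\mu$ are the eigenvalues of $g$ acting on ${\rm End}(V)$ by conjugation. So width is a class function on ${\rm PGL}(V)$, and a semisimple element of width $0$ is scalar.

An element of ${\rm GL}(V)$ or ${\rm PGL}(V)$ is *narrow* if it has order prime to $p$ and width less than $\varepsilon$.

**Theorem 4.** *Let $\Gamma\subseteq{\rm GL}(V)$ be a finite group generated by a conjugation-invariant set $X$ of narrow elements, and let $\Gamma_0=\langle\tau_\pi:\tau\in X\rangle$. If $N\trianglelefteq\Gamma$ and $N\subseteq\Gamma_0$, then $[N,\Gamma_0]$ has no nontrivial quotient of order prime to $p$.*

Taking $N=\Gamma_0$ shows that every quotient of $\Gamma$ that is a $\pi$-group of order prime to $p$ is abelian.

**Lemma 5.** *Let $g\in{\rm GL}(V)$ be semisimple and let $m\geq 1$.*

*(a) We have ${\rm wd}(g^m)\le m\,{\rm wd}(g)$, with equality if $m\,{\rm wd}(g)\le1/2$.*

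*(b) Suppose ${\rm wd}(g)<1/6$. If $g$ is conjugate to $cg$ with $c$ scalar, then $c=1$. If $g$ permutes the nonzero summands of a direct sum decomposition of $V$, or of a $g$-stable subquotient of ${\rm End}(V)$, then it stabilises each summand.*

*(c) If $g$ is narrow, $m\le B$, and $x\in{\rm GL}(V)$ commutes with $g^m$ up to a scalar, then $x$ commutes with $g$.*

*(d) (Frobenius.) If $g,h$ are narrow and generate a group of order prime to $p$ in ${\rm PGL}(V)$, then $gh=hg$. In particular, ${\rm wd}(gh^{-1})<2\varepsilon$.*

*Proof.* Part (a) is clear.

If (b) failed, the eigenvalues of $g$ on the space in question would contain a coset of a nontrivial finite subgroup of $\mathbb F^\times$. Such a subgroup contains an element $\zeta$ with $|\iota(\zeta)|\ge1/3$. This forces ${\rm wd}(g)\ge1/6$.

In (c), the scalar is $1$ by (a) and (b). Distinct eigenvalues of $g$ have distinct $m$-th powers because $\varepsilon<1/m$. So $g$ and $g^m$ have the same eigenspaces.

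For (d), we recall the classical argument. The preimage of the group in ${\rm SL}(V)$ is a finite $p'$-group. Lift its representation to a complex unitary one, in which each eigenvalue $\lambda$ becomes $\exp(2\pi i\,\iota(\lambda))$. After rescaling, $g$ and $h$ give unitary matrices $a,b$ with $\|a-1\|,\|b-1\|<1/2$ in operator norm.

Put $b_0=b$ and $b_{n+1}=ab_na^{-1}b_n^{-1}$. Then $\|b_{n+1}-1\|\le2\|a-1\|\,\|b_n-1\|$. The $b_n$ with $n\ge1$ lie in a finite group, so $b_n=1$ for large $n$.

Suppose $b_{n+2}=1$. Then $a$ commutes with $a'=b_nab_n^{-1}$. If $v$ is a common eigenvector of $a$ and $a'$, then $v$ and $b_n^{-1}v$ are non-orthogonal eigenvectors of $a$, so they have the same eigenvalue. Hence $a=a'$, that is, $b_{n+1}=1$. Descending induction gives $b_1=1$. ∎

## 3. Narrow automorphisms of simple groups

Let $L$ be a nonabelian finite simple group, with universal central extension $\widetilde L$. We use the following standard facts.

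**(L1)** By the classification and [GLS, §2.5], ${\rm Out}(L)$ is solvable. If it is not cyclic, then $L=G^F/Z(G^F)$, where $G$ is a simple simply connected algebraic group over $\overline{\mathbb F}_r$ for a prime $r$, and $F$ is a Frobenius endomorphism. Moreover $G$ is not of type $G_2$ or $F_4$, nor of type $B_2$ with $r=2$. (We regard $A_6$ as ${\rm PSL}_2(9)$.)

Assume in the rest of this section that ${\rm Out}(L)$ is not cyclic. Put $Z=Z(G)$ and ${\rm Inndiag}(L)=(G/Z)^F$. The quotient ${\rm Inndiag}(L)/L$ is cyclic unless $L={\rm P}\Omega^+_{4m}(q)$ with $m\ge2$ and $q$ odd. In that case $\widetilde L=G^F$, and $F$ acts trivially on $Z\cong(\mathbb Z/2)^2$.

**(L2)** Let $\varphi$ be the standard $r$-power Frobenius. Let $\mathcal E={\rm Aut}(G)\rtimes\langle\varphi\rangle$, where ${\rm Aut}(G)$ denotes the algebraic automorphisms, and let $\deg:\mathcal E\to\mathbb Z$ be the exponent of $\varphi$. The group ${\rm Out}(G)$ embeds in $S_3$.

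An element $F'$ of degree $a>0$ is a Frobenius endomorphism over $\mathbb F_{r^a}$. For our types, $G^{F'}$ is quasisimple unless it is ${\rm SL}_2(2)$, ${\rm SL}_2(3)$ or ${\rm SU}_3(2)$. When it is quasisimple, restriction identifies $C_{\mathcal E}(F')/\langle F'\rangle$ with the automorphism group of its simple quotient [GLS, §§2.2, 2.5].

**(L3)** An automorphism of $L$ that normalises a nontrivial $r$-subgroup normalises a proper parabolic subgroup (Borel–Tits; [GLS, §3.1]). If $R$ is the unipotent radical of a proper parabolic subgroup of $L$, then $C_{{\rm Aut}(L)}(R)\subseteq R$ [GLS, Theorem 2.6.5(e)].

**(L4)** If $\theta\in{\rm Aut}(G)$ has finite order prime to $r$, then $G^\theta$ is connected reductive [St, §8]. The centraliser in $G$ of a maximal torus of $G^\theta$ is a maximal torus of $G$ [DM, Théorème 1.8].

We also use Lang's theorem, and the fact that a $d$-dimensional torus over $\mathbb F_q$ has between $(q-1)^d$ and $(q+1)^d$ rational points. Finally, an invariant irreducible $\mathbb F$-representation of a normal subgroup with cyclic quotient extends to the whole group.

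Let $U$ be a nontrivial irreducible $\mathbb F\widetilde L$-module. By Schur's lemma, the stabiliser of its isomorphism class in ${\rm Aut}(L)={\rm Aut}(\widetilde L)$ embeds in ${\rm PGL}(U)$. So it makes sense to call an element of this stabiliser narrow.

**Proposition 6.** *Let $\alpha\in{\rm Aut}(L)$ stabilise $U$ and be narrow. Suppose $\alpha_\pi\notin L$.*

*(a) We have $\alpha_\pi\in{\rm Inndiag}(L)$.*

*(b) Suppose $L={\rm P}\Omega^+_{4m}(q)$ with $q$ odd, and $U$ is stable under ${\rm Inndiag}(L)$. Then $U$ extends to the group*
$$\widehat L=\{x\in G:x^{-1}F(x)\in Z\}.$$

Note that $\widehat L$ induces ${\rm Inndiag}(L)$ on $L$, and that $\widehat L/\widetilde L\cong Z$ is abelian.

*Proof.* Lift $\alpha$ to $\sigma\in C_{\mathcal E}(F)$, and put $\mathcal A=\langle\sigma,F\rangle$. This group is abelian, and $\mathcal A/\langle F\rangle=\langle\alpha\rangle$. The kernel of $\deg$ on $\mathcal A$ embeds in $\langle\alpha\rangle$, so it is a finite cyclic group $\langle\theta\rangle$. Thus
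$$\mathcal A=\langle F_0\rangle\times\langle\theta\rangle,$$
where $F_0$ is a Frobenius endomorphism over some field $\mathbb F_{q_0}$.

Put $f=\deg F/\deg F_0$, so that ${\rm ord}(\alpha)=f\cdot{\rm ord}(\theta)$. Let $j\in\{1,2,3\}$ be the order of $\theta$ in ${\rm Out}(G)$.

For $m\mid{\rm ord}(\alpha)$, let $\mathcal A_m=\langle\sigma^m,F\rangle$. This is the unique subgroup of index $m$ in $\mathcal A$ that contains $F$. Lemma 5(c) gives:

$(*)$ If $m\le B$ and $x\in G$ is fixed by $\mathcal A_m$, then $a(x)\in xZ$ for all $a\in\mathcal A$.

**Step 1. If $r\ne p$, then $G^{\mathcal A}$ has order prime to $r$.**

Suppose not. By (L3), $\alpha$ normalises the unipotent radical $R$ of a proper parabolic subgroup of $L$. For any such $R$, the group $R\langle\alpha\rangle$ has order prime to $p$. By Lemma 5(d), for each $x\in R$ the element
$$y=x\alpha x^{-1}\alpha^{-1}\in R$$
commutes with $\alpha$ and has width less than $2\varepsilon$. Hence $x\alpha^ix^{-1}=y^i\alpha^i$ for all $i$, so $\alpha^{|R|}$ centralises $R$. By (L3), $\alpha$ is an $r$-element. Since $\alpha_\pi\neq1$, we have $r\le B$.

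Being an $r$-element, $\alpha$ normalises a Sylow $r$-subgroup of $L$. So $\sigma$ stabilises the corresponding $F$-stable Borel subgroup of $G$. Both $\sigma$ and $F$ then stabilise the parabolic subgroup defined by the coroot of the highest root. Its unipotent radical has class at most $2$ and is generated by elements of order $r$, so it has exponent at most $\max(r,4)\le B$.

Apply the first paragraph to this parabolic subgroup. Each $y$ now has order at most $B$ and width less than $2\varepsilon$, so $y=1$ by Lemma 5(a). By (L3), $\alpha\in L$, a contradiction.

**Step 2. There is an $\mathcal A$-stable maximal torus $T$ contained in a $\theta$-stable Borel subgroup.**

It suffices to find an $\mathcal A$-stable maximal torus $T$ with $C_G((T^\theta)^\circ)=T$. A generic cocharacter of $(T^\theta)^\circ$ then defines the Borel subgroup.

Let $\theta_s$ and $\theta_u$ be the $r'$-part and the $r$-part of $\theta$. If $\theta_u=1$, take for $T$ the centraliser of an $F_0$-stable maximal torus of $G^\theta$, using (L4).

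Suppose $\theta_u\ne1$. Then $r$ divides ${\rm ord}(\alpha)$, so $r\ne p$ and Step 1 applies. No nontrivial power of $\theta_u$ is inner, since the unique unipotent element inducing it would lie in $G^{\mathcal A}$. As ${\rm Out}(G)\subseteq S_3$, it follows that $\theta_u$ has order $r$ and that $\theta_s$ is inner.

The connected reductive group $T=G^{\theta_s}$ therefore has maximal rank. Counting fixed points of $\theta_u$ gives
$$|T^{F_0}|\equiv|G^{\mathcal A}|\not\equiv0\pmod r.$$
So $T$ is a maximal torus.

Let $t\in T/Z$ induce $\theta_s$. It is fixed by $\theta$, and $\theta^r$ is trivial on $T$. So $t^r=t\,\theta(t)\cdots\theta^{r-1}(t)$ lies in the image of $(T^\theta)^\circ$. So does $t$, because its order is prime to $r$. Hence $C_G((T^\theta)^\circ)=T$, which completes Step 2.

The automorphism $\theta$ now permutes the simple coroots, which form a basis of the cocharacter lattice of $T$. Consequently:

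- $T^\theta$ is a torus, and its dimension $d_0$ is the number of orbits of $\theta$ on the Dynkin diagram;
- $\theta^j$ is conjugation by an element $s\in T/Z$, and $s$ is fixed by $\mathcal A$.

Let $f_1$ be the largest divisor of $f$ all of whose prime factors are at most $B$. We will prove that $f_1=j=1$. *In Steps 3–5, assume the contrary.*

**Step 3. We have $f_1\le3$ and $q_0\le5$.**

Suppose $m\mid f$ and $2\le m\le B$. Then $\mathcal A_m=\langle F_0^m,\theta\rangle$. By $(*)$, the map $x\mapsto x^{-1}F_0(x)$ sends $(T^\theta)^{F_0^m}$ into $Z$, with kernel $(T^\theta)^{F_0}$. Therefore
$$\Big(\frac{q_0^m-1}{q_0+1}\Big)^{d_0}\le|Z|\le{\rm rank}\,G+1\le2d_0+1\le3^{d_0}.$$
This forces $m\le3$ and $q_0\le4$. In particular $f$ is not divisible by $4$, $6$, $9$, or any prime in $[5,B]$. So $f_1\le3$, and the step is proved if $f_1>1$.

Suppose $f_1=1$, so that $j\in\{2,3\}$. Since $j\nmid f$, we have $\mathcal A_j=\langle F_1,\theta^j\rangle$ with $F_1=F_0\theta^i$ for some $i$. By $(*)$, the map $x\mapsto x^{-1}\theta(x)$ sends $T^{F_1}$ into $Z$, with kernel $(T^\theta)^{F_1}$. Put $d_1={\rm rank}\,G-d_0\ge1$. Lang's theorem gives
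$$(q_0-1)^{d_1}\le|(T/T^\theta)^{F_1}|\le|Z|\le4^{d_1}.$$
For the last inequality, $|Z|\le4$ outside type $A$, while in type $A_n$ we have $d_1=\lfloor n/2\rfloor$ and $|Z|\le n+1$. Thus $q_0\le5$.

**Step 4. We have ${\rm ord}(\theta)\le3\cdot5^6$.**

On $T$ we can write $F_0(t)=\nu_0(t)^{q_0}$, where $\nu_0$ is an automorphism of $T$ preserving the root system. Then $\nu=\nu_0^{-6}$ lies in the Weyl group and commutes with the action of $\mathcal A$ on $T$. It acts on $(T/Z)^{F_0}$ by $t\mapsto t^{q_0^6}$. By Lang's theorem, $\nu$ has a representative $n\in N_G(T)^F$.

Let $D$ be the image of $T^F$ in $L$, and write $D=D_p\times D_{p'}$. Since $\sigma(n)\in nT^F$, we have in ${\rm Aut}(L)$
$$n\alpha n^{-1}=t_1t_2\alpha,\qquad t_1\in D_p,\quad t_2\in D_{p'}.$$
The normal $p$-subgroup $D_p$ of $D\langle\alpha\rangle$ acts trivially on the composition factors of ${\rm End}(U)$. Hence
$${\rm wd}(t_2\alpha)={\rm wd}(t_1t_2\alpha)={\rm wd}(\alpha).$$
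So $\alpha$ and $t_2\alpha$ are narrow elements of the $p'$-group $D_{p'}\langle\alpha\rangle$. By Lemma 5(d), $t_2$ commutes with $\alpha$, and ${\rm wd}(t_2)<2\varepsilon$.

It follows that $t_2\in T/Z$ is fixed by $\mathcal A$, so $nt_2n^{-1}=t_2^{q_0^6}$. Since $2\varepsilon q_0^6<1/2$, Lemma 5(a) gives ${\rm wd}(t_2)=q_0^6\,{\rm wd}(t_2)$. Hence $t_2=1$.

Thus $n$ commutes modulo $D_p$ with every power of $\alpha$. One such power is $s$. So $nsn^{-1}s^{-1}=s^{q_0^6-1}$ lies in $D_p$. It also has order prime to $p$, so it is trivial. Hence ${\rm ord}(\theta)\le j(q_0^6-1)$.

**Step 5. Contradiction.**

Put $m=f_1\,{\rm ord}(\theta)$. Then $1<m\le9\cdot5^6\le B$. The group $\mathcal A_m/\langle F\rangle$ has order $f/f_1$, which is prime to ${\rm ord}(\theta)$. So $\mathcal A_m\cap\langle\theta\rangle=1$, and $\mathcal A_m=\langle F_2\rangle$ with $\deg F_2=f_1\deg F_0$.

By $(*)$, $\mathcal A$ acts trivially on the derived subgroup of $G^{F_2}$. If $G^{F_2}$ is quasisimple, (L2) gives $\mathcal A=\langle F_2\rangle$, contradicting $m>1$.

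Otherwise $G^{F_2}$ is one of the three exceptions in (L2). Then $\deg F_2=1$, so $f_1=1$ and $j>1$. This leaves only ${\rm SU}_3(2)$. Its derived subgroup contains $Z\cong\mathbb Z/3$, which the outer automorphism $\theta$ inverts. This is again a contradiction.

**Step 6. Conclusion.**

We have shown that $f_1=j=1$. So $\alpha_\pi$ lies in the subgroup of index $f$ in $\langle\alpha\rangle$, which is $\langle s\rangle\subseteq{\rm Inndiag}(L)$. This proves (a).

In case (b), $F=F_0^f$ on $T$, and $f$ is prime to $6$. Hence $F_0$ acts trivially on $Z$. Put
$$\widehat T=\{t\in T:t^{-1}F_0(t)\in Z\}.$$
For $t\in\widehat T$ we have $t^{-1}F(t)=(t^{-1}F_0(t))^f=t^{-1}F_0(t)$. So $\widehat L=\widetilde L\,\widehat T$ by Lang's theorem.

Choose $a\in\widehat T$ inducing $\alpha_\pi$. Since $a\notin\widetilde L$, there is $b\in\widehat T$ with $\widehat L=\langle\widetilde L,a,b\rangle$. Extend $U$ to $\langle\widetilde L,a\rangle$.

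Let $\tau,\beta\in{\rm GL}(U)$ represent $\alpha$ and conjugation by $b$. These two automorphisms commute, so $\tau\beta=\beta\tau$ by Lemma 5(c). The element $a$ acts on $U$ as a scalar multiple of a power of $\tau$, so its action commutes with $\beta$. Since $ab=ba$, the map $\beta$ intertwines the extended representation with its conjugate by $b$. Therefore it extends further to $\widehat L$. ∎

## 4. Proof of Theorem 4

The kernel of the action of $\Gamma$ on the semisimplification of $V$ is a $p$-group. So we may assume $V=\bigoplus V_i$ with each $V_i$ irreducible. Then $\Gamma$ has no nontrivial normal $p$-subgroup.

**Step 1. Each $V_i$ is isotypic for every normal subgroup of $\Gamma$.**

By Lemma 5(b), each element of $X$ stabilises each isotypic component, so there is only one. In particular, abelian normal subgroups act by scalars on each $V_i$ and are central.

**Step 2. The Fitting subgroup $P$ of $\Gamma$ is central.**

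The group $P$ has order prime to $p$. Let $R$ be the second term of its upper central series. Then $[R,R]\subseteq Z(P)\subseteq Z(\Gamma)$.

For $x\in R$ and $\tau\in X$, the element $y=x\tau x^{-1}\tau^{-1}\in R$ has width less than $2\varepsilon$, by Lemma 5(d). On each $V_i$, conjugation by an element of $R$ multiplies $y$ by a scalar. By Lemma 5(b) that scalar is $1$. So $y\in Z(R)$, and $y$ is scalar on each $V_i$ by Step 1. Now $x\tau x^{-1}=y\tau$ and Lemma 5(b) give $y=1$.

Thus $R$ is central in $\Gamma$. In particular $R=Z(P)$, so the nilpotent group $P$ equals $R$.

Let $K_1,\dots,K_t$ be the components (quasisimple subnormal subgroups) of $\Gamma$. Let $E$ be their central product, and put $L_j=K_j/Z(K_j)$. We use two standard facts [As, §31]:

- a component is either contained in a given normal subgroup or centralises it;
- the generalised Fitting subgroup $PE$ contains its centraliser.

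The second fact and Step 2 give $C_\Gamma(E)=Z(\Gamma)$.

**Step 3. Each $K_j$ is normal in $\Gamma$, and $p$ divides $|L_j|$.**

Suppose $\tau\in X$ permutes $K_1,\dots,K_m$ cyclically, with $m>1$. Choose $V_i$ on which they act nontrivially. By Step 1, $V_i$ is isotypic for $E$, hence for each $K_j$. So the spans $R_1,\dots,R_m$ of these components in ${\rm End}(V_i)$ are mutually commuting full matrix algebras of dimension greater than $1$.

The spaces $R_j/\mathbb F$ are linearly independent in ${\rm End}(V_i)/\mathbb F$. Indeed, if $\sum x_j$ is scalar with $x_j\in R_j$, then each $x_j$ is central in $R_j$. But $\tau$ permutes these spaces cyclically, contradicting Lemma 5(b). So each $K_j$ is normal.

Suppose $p\nmid|L_j|$. Since $Z(K_j)\subseteq P$, the group $K_j$ has order prime to $p$. For $\tau\in X$, all $K_j$-conjugates of $\tau$ commute, by Lemma 5(d). So $[K_j,\tau]$ is an abelian normal subgroup of $K_j$, and is central in $K_j$. As $K_j$ is perfect, $\tau$ centralises $K_j$. Then $K_j$ is central in $\Gamma$, which is absurd.

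**Step 4. The group $E$ acts irreducibly on each $V_i$.**

Write $V_i=U\otimes W$, where $E$ acts irreducibly on $U$ and trivially on $W$. Conjugation on ${\rm End}_E(V_i)={\rm End}(W)$ gives an irreducible projective representation $\Gamma\to{\rm PGL}(W)$, in which the elements of $X$ remain narrow.

This representation factors through $\Gamma/Z(\Gamma)E$. That group embeds in $\prod_j{\rm Out}(L_j)$, so it is solvable. Lifts to ${\rm GL}(W)$ of the images of the elements of $X$ therefore generate a finite solvable irreducible group. Steps 1 and 2 apply to this group, so its Fitting subgroup is central. A finite solvable group with central Fitting subgroup is abelian. Hence $\dim W=1$.

As a module for $\prod_j\widetilde L_j$, we can now write $V_i=\bigotimes_jU_{ij}$, with each $U_{ij}$ irreducible and $\Gamma$-stable. The algebra ${\rm End}(U_{ij})$ is a $\Gamma$-stable subalgebra of ${\rm End}(V_i)$. So each $\tau\in X$ induces a narrow element of ${\rm PGL}(U_{ij})$.

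**Step 5. For each $j$ there is a group $\widehat L_j\trianglerighteq\widetilde L_j$ such that:**

- *$\widehat L_j/\widetilde L_j$ is abelian;*
- *$\widehat L_j$ induces every automorphism of $L_j$ that $\Gamma_0$ induces;*
- *$U_{ij}$ extends to $\widehat L_j$ for every $i$.*

If the image of $\Gamma_0$ in ${\rm Out}(L_j)$ is cyclic, take $\widehat L_j=\widetilde L_j\rtimes\mathbb Z$, where $\mathbb Z$ acts through an element of $\Gamma_0$ generating that image.

Otherwise, Proposition 6(a) and (L1) show that $L_j={\rm P}\Omega^+_{4m}(q)$ with $q$ odd, and that the image is all of ${\rm Inndiag}(L_j)/L_j$. Some $\tau_\pi$ with $\tau\in X$ is not inner on $L_j$. So Proposition 6(b) applies to every nontrivial $U_{ij}$, and we take the group $\widehat L_j$ defined there.

**Step 6. Conclusion.**

By Step 5, each $V_i$ extends to a representation $\rho_i$ of $\prod_j\widehat L_j$. Let $g\in N$ and $h\in\Gamma_0$. Choose $\hat g,\hat h\in\prod_j\widehat L_j$ inducing the same automorphisms of every $L_j$ as $g$ and $h$. If $K_j\not\subseteq N$, then $g$ centralises $K_j$, and we choose $\hat g_j=1$.

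By Step 4 and Schur's lemma, $g$ and $h$ act on $V_i$ as scalar multiples of $\rho_i(\hat g)$ and $\rho_i(\hat h)$. So $[g,h]$ acts on $V_i$ as $\rho_i([\hat g,\hat h])$. The element $[\hat g,\hat h]$ does not depend on $i$, and it lies in $\prod_{K_j\subseteq N}\widetilde L_j$. Hence $[g,h]$ lies in $E_N=\prod_{K_j\subseteq N}K_j$.

Since $E_N$ is perfect and contained in $N$, we get $[N,\Gamma_0]=E_N$. By Step 3, this group has no nontrivial quotient of order prime to $p$. ∎

## 5. Proofs of Theorems 1–3

We return to the notation of §1. The following lemma is a known consequence of results of Wilson and Zelmanov; compare [Ca], and the use of these results in [CD, §4] and [GP].

**Lemma 7.** *The extension $M_0/k$ is finite.*

*Proof.* Let $H={\rm Gal}(M_0/k)$. By the Hermite–Minkowski theorem, every open subgroup of $H$ has only finitely many open subgroups of each index.

By Wilson [Wil, Theorem 1], a profinite torsion group has a finite series $H=H_0\supseteq\dots\supseteq H_n=1$ of closed characteristic subgroups in which each factor is either pro-$\ell$ for a prime $\ell$, or a Cartesian product of isomorphic finite simple groups.

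Suppose $H_i$ is open. If $H_i/H_{i+1}$ is such a product, it has only finitely many factors. If it is pro-$\ell$, it is finitely generated, and hence finite by Zelmanov's solution of the restricted Burnside problem [Ze]. In both cases $H_{i+1}$ is open. ∎

For a place $v\mid p$, let $I_v$ be an inertia group. Its tame quotient is $\varprojlim_{p\nmid m}\mu_m(\overline{\mathbb F}_p)$. The projection to $\mu_{p^h-1}$ is the fundamental character $\omega_h$ of level $h$ [Se, §1].

Call a continuous representation $\rho:G_k\to{\rm GL}_n(\mathbb Z_p)$ *admissible* if the following conditions hold at every finite place $v$ not above $\Sigma$.

1. If $v\nmid p$, then $\rho(I_v)$ is a pro-$p$ group.
2. If $v\mid p$, then every character of $I_v$ occurring as a composition factor of $\rho\otimes\overline{\mathbb F}_p$ has the form $\omega_h^{a_0+a_1p+\dots+a_{h-1}p^{h-1}}$ with $0\le a_i\le w$.

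**Theorem 8.** *Let $\mathcal R$ be any set of admissible representations, with varying primes and dimensions. Let $\Omega$ be the compositum of the fields they cut out.*

*(a) Suppose that for each prime $\ell\mid e$, the $\ell$-adic members of $\mathcal R$ are unramified outside $\Sigma$. Then $\Omega[e]\subseteq M_0^{\rm ab}$.*

*(b) Suppose that for each prime $\ell\mid e$, the set $\mathcal R$ has just one $\ell$-adic member, of dimension $n$. Then $\Omega[e]\subseteq M^{\rm ab}$ for some $M$ with $[M:k]\le c'(n,e)[M_0:k]$, where $c'(n,e)$ depends only on $n$ and $e$.*

*Proof.* Let $\pi$ be the set of primes dividing $e$, so that $\pi\subseteq\Sigma$. Put $\mathcal G={\rm Gal}(\Omega/k)$ and $Q={\rm Gal}(\Omega[e]/k)$. Let $\mathcal G_p$ be the image of $G_k$ under the product of the $p$-adic members of $\mathcal R$. Then $\mathcal G\subseteq\prod_p\mathcal G_p$; write ${\rm pr}_p$ for the projections. Generated subgroups and commutator subgroups are understood to be closed.

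Let $J\subseteq Q$ be generated by all inertia groups at finite places not above $\Sigma$. The fixed field of $J$ lies in $M_0$.

*Narrow generators of inertia.* Let $v\mid p$ with $p\notin\Sigma$, and fix $\iota$ for this $p$ as in §2. The system $(\iota^{-1}(1/m))_{p\nmid m}$ is a topological generator of tame inertia. Lift it to an element $\tau_v\in I_v$ of profinite order prime to $p$.

By condition 2, each eigenvalue $\lambda$ of $\tau_v$ in the reduction of a $p$-adic member of $\mathcal R$ satisfies
$$\iota(\lambda)=\frac{a_0+a_1p+\dots+a_{h-1}p^{h-1}}{p^h-1}\in\Big[0,\frac w{p-1}\Big].$$
By the definition of $\Sigma$, we have $w/(p-1)<\varepsilon$. So $\tau_v$ is narrow in the reduction of every finite direct sum of $p$-adic members of $\mathcal R$.

*Separating the primes.* Let $Y_p\trianglelefteq\mathcal G$ be generated by all conjugates of the elements $(\tau_v)_\pi$ with $v\mid p$. Let $Y$ be generated by all $Y_p$ with $p\notin\Sigma$. Since $Q$ is a pro-$\pi$ group, the image of $I_v$ in $Q$ is generated by the image of $(\tau_v)_\pi$. So $Y$ maps onto $J$. Condition 1 gives
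$${\rm pr}_\ell(Y_p)=1\qquad\text{for }\ell\notin\pi\cup\{p\}.\tag{1}$$

Let $Y^0$ be the kernel of $Y\to\prod_{\ell\in\pi}\mathcal G_\ell$, and let $J^0$ be its image in $J$.

*The group $J^0$ is central in $J$.* Fix $p\notin\Sigma$. By (1), ${\rm pr}_p(Y)={\rm pr}_p(Y_p)$. So $N={\rm pr}_p(Y^0)$ is a normal subgroup of $\mathcal G_p$ contained in ${\rm pr}_p(Y_p)$.

By (1) and the definition of $Y^0$, the group $[Y^0,Y_p]$ projects trivially to $\mathcal G_\ell$ for every $\ell\ne p$. Hence
$$[Y^0,Y_p]\cong[N,{\rm pr}_p(Y_p)].$$
Consider a finite continuous quotient of this group of order prime to $p$. It factors through the image of the group in some finite direct sum of $p$-adic members of $\mathcal R$. Since the kernel of reduction is pro-$p$, it factors through the image modulo $p$.

Apply Theorem 4 to the finite group generated there by all $G_k$-conjugates of the $\tau_v$ with $v\mid p$. Its subgroup $\Gamma_0$ is the image of $Y_p$. The theorem shows that the quotient is trivial.

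As $p\nmid e$, it follows that $[Y^0,Y_p]$ has trivial image in $Q$. This holds for every $p\notin\Sigma$, so $J^0$ is central in $J$. In particular, $J^0$ is abelian.

*Case (a).* Here $Y^0=Y$, so $J$ is abelian. Thus $\Omega[e]$ is abelian over a subfield of $M_0$, and $\Omega[e]\subseteq M_0^{\rm ab}$.

*Case (b).* Here $J/J^0$ has exponent dividing $e$ and is a quotient of a closed subgroup of $\prod_{\ell\mid e}{\rm GL}_n(\mathbb Z_\ell)$. This product has finite rank: its closed subgroups need only a bounded number of generators [DDMS, Chapters 3 and 5]. By the solution of the restricted Burnside problem [HH, Ze], $|J/J^0|\le c'(n,e)$. Take for $M$ the fixed field of $J^0$. ∎

**Proof of Theorems 1 and 2.** Let $A/k$ be semistable outside $S$. We check that each Tate module $T_pA$ is admissible with $w=1$. Let $v$ be a finite place not above $\Sigma$.

If $v\nmid p$, then $I_v$ acts unipotently on $T_pA$, and trivially if $A$ has good reduction at $v$ [Gr]. This gives condition 1.

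If $v\mid p$, then over $k_v$ the module $A[p]$ has a submodule that extends to a finite flat group scheme, with unramified quotient [Gr]. The place $v$ is unramified over $\mathbb Q$. Raynaud's theorem [Ra, Corollaire 3.4.4] bounds the digits $a_i$ for a finite flat group scheme by the absolute ramification index. This gives condition 2.

For Theorem 1, apply Theorem 8(a) to all $T_pA$ with $A$ of good reduction outside $S$. For Theorem 2(a), apply it to all $T_pA$ with $p\nmid e$ and $A$ semistable outside $S$. For Theorem 2(b), apply Theorem 8(b) to the Tate modules of $A$, and put $c(g,e)=c'(2g,e)$. ∎

**Proof of Theorem 3.** (a) Take a Galois-stable lattice in the dual of $H^i(X_{\bar k},\mathbb Q_p)$. It is unramified outside $S\cup\{p\}$ by smooth proper base change.

At places above $p\notin\Sigma$, it is crystalline with Hodge–Tate weights in $[0,w]$, where the cyclotomic character has weight $1$ [Fa]. These places are unramified over $\mathbb Q$, and $w\le p-2$. Under these hypotheses, Fontaine–Laffaille theory [FL] gives condition 2. Now apply Theorem 8(a).

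(b) We specialise at a closed point, as in [Pe] and [GP]. Inverting an element of $R$ only enlarges $\Omega$. So we may assume that $\mathcal X={\rm Spec}(R\otimes\mathbb Q)$ is smooth. It is geometrically connected over the algebraic closure $k$ of $\mathbb Q$ in $K$.

The group $Q={\rm Gal}(\Omega[e]/K)$ is a quotient of $\pi_1(\mathcal X)$. The geometric fundamental group $\pi_1(\mathcal X_{\bar k})$ is topologically finitely generated, so its image in $Q$ is finite by [HH, Ze].

Choose a closed point $x$ of $\mathcal X$, with residue field $k'$. The exact sequence
$$1\to\pi_1(\mathcal X_{\bar k})\to\pi_1(\mathcal X)\to G_k\to1$$
shows that the image $Q_x$ of $G_{k'}$ in $Q$ is open.

The map $R\to k'$ lands in the ring of $S'$-integers for some finite set $S'$ of primes. So all the fibres $A_x$ have good reduction outside $S'$. The map $G_{k'}\to Q_x$ factors through the action on their torsion points. By Theorem 1 over $k'$, the group $Q_x$ has an open abelian subgroup. Take for $M$ its fixed field in $\Omega[e]$. ∎

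**Remark.** As in [CD, §5], these results and [BZ, Theorem 1] imply the Northcott property for $\Omega_S[e]$ and for the fields $\Omega[e]$ of Theorems 2(a) and 3(a). A preprint of Castillo [Ca] announces that property for all Galois extensions of number fields of finite exponent, so I do not claim this consequence as new. The structural conclusion proved here fails for general extensions of finite exponent, as the next example shows.

## 6. Sharpness

Take $k=\mathbb Q$ and $e=6$. For $n\in\mathbb Z$, the elliptic curve
$$E_n:\ y^2+y=x^3-x+n$$
has $c_4=48$ and discriminant $\Delta_n=64-27(4n+1)^2$. These are coprime, so $E_n$ is semistable everywhere. Its $2$-division polynomial $4x^3-4x+4n+1$ is irreducible, by its Newton polygon at $2$.

As a polynomial in $n$, $\Delta_n$ has simple roots. So infinitely many primes divide some value $\Delta_n$ exactly once. For any $g$, we can therefore choose $n_1,\dots,n_g$ with the $\Delta_{n_i}$ independent modulo squares.

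Let $A=\prod_i E_{n_i}$. The group ${\rm Gal}(\mathbb Q(A[2])/\mathbb Q)\subseteq S_3^g$ surjects onto each factor and onto $(\mathbb Z/2)^g$. The latter group acts on the $g$ factors of $(\mathbb Z/3)^g$ by distinct characters, so the Galois group is all of $S_3^g$.

This group has exponent $6$, and its abelian subgroups have index at least $2^g$. Hence
$$\mathbb Q(A_{\rm tors})[6]\subseteq M^{\rm ab}\quad\Longrightarrow\quad[M:\mathbb Q]\ge2^g.$$
So the bound in Theorem 2(b) must depend on $g$, and Theorem 2(a) fails for the full torsion. Likewise, no field independent of $S$ works in Theorem 1.

## References

[As] M. Aschbacher, *Finite Group Theory*, 2nd ed., Cambridge University Press, 2000.

[BZ] E. Bombieri, U. Zannier, A note on heights in certain infinite extensions of $\mathbb Q$, *Rend. Lincei Mat. Appl.* 12 (2001).

[Ca] B. Castillo, The Northcott property for composites of number fields of bounded degree, arXiv:2605.27232.

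[CD] S. Checcoli, G. A. Dill, On a Galois property of fields generated by the torsion of an abelian variety, arXiv:2306.12138.

[DDMS] J. Dixon, M. du Sautoy, A. Mann, D. Segal, *Analytic Pro-$p$ Groups*, 2nd ed., Cambridge University Press, 1999.

[DM] F. Digne, J. Michel, Groupes réductifs non connexes, *Ann. Sci. ÉNS* 27 (1994).

[Fa] G. Faltings, Crystalline cohomology and $p$-adic Galois representations, in *Algebraic Analysis, Geometry, and Number Theory*, Johns Hopkins University Press, 1989.

[FL] J.-M. Fontaine, G. Laffaille, Construction de représentations $p$-adiques, *Ann. Sci. ÉNS* 15 (1982).

[GLS] D. Gorenstein, R. Lyons, R. Solomon, *The Classification of the Finite Simple Groups, Number 3*, AMS, 1998.

[GP] W. Gajda, S. Petersen, Finiteness properties of torsion fields of abelian varieties, arXiv:2401.05805.

[Gr] A. Grothendieck, Modèles de Néron et monodromie, SGA 7 I, Exposé IX.

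[HH] P. Hall, G. Higman, On the $p$-length of $p$-soluble groups and reduction theorems for Burnside's problem, *Proc. London Math. Soc.* 6 (1956).

[Pe] S. Petersen, Group theoretical independence of $\ell$-adic Galois representations, arXiv:1701.04757.

[Ra] M. Raynaud, Schémas en groupes de type $(p,\dots,p)$, *Bull. Soc. Math. France* 102 (1974).

[Se] J.-P. Serre, Propriétés galoisiennes des points d'ordre fini des courbes elliptiques, *Invent. Math.* 15 (1972).

[St] R. Steinberg, *Endomorphisms of Linear Algebraic Groups*, Mem. Amer. Math. Soc. 80 (1968).

[Wi] J.-P. Wintenberger, Démonstration d'une conjecture de Lang dans des cas particuliers, *J. reine angew. Math.* 553 (2002).

[Wil] J. S. Wilson, On the structure of compact torsion groups, *Monatsh. Math.* 96 (1983).

[Ze] E. Zelmanov, Solution of the restricted Burnside problem for groups of odd exponent, *Izv. Akad. Nauk SSSR* 54 (1990); Solution of the restricted Burnside problem for 2-groups, *Mat. Sb.* 182 (1991).
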